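\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\Cut{\textsc{Cut}}
\def\Halve{\textsc{Halve}}
\def\Ub{U_\bullet}
\def\Uw{U_\circ}

\title[Sampling from addable minor-closed classes]{Uniform random sampling from addable minor-closed classes in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm for the random generation of labelled graphs from any proper minor-closed class whose excluded minors are 2-connected. Examples are planar graphs, $K_t$-minor-free graphs for every $t\geq3$, and linklessly embeddable graphs. In expected time $\exp(\log^c(n/\epsilon))$, the algorithm draws a graph uniformly from a set containing all but a fraction $\epsilon$ of the graphs of size $n$ in the class. The number of graphs of size $n$ can be approximated within the same time. No generating function has to be known or evaluated. The analysis shows that a random graph of the class either has a balanced separator of polylogarithmic size, or consists of a 3-connected planar graph, small attached pieces and boundedly many apex vertices. In both cases it is encoded by two graphs of half the size and polylogarithmically many bits.
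\end{abstract}

\maketitle

\section{Introduction}

A class of graphs is \emph{minor-closed} if it is stable under deleting vertices, deleting edges and contracting edges. It is \emph{proper} if it contains some but not all graphs. It is \emph{addable} if it is also stable under disjoint unions and under adding an edge between two components; equivalently, its excluded minors are 2-connected. In this article graphs are simple and labelled, and $\cG$ is a proper addable minor-closed class. We write $\cG_n$ for its members with vertex set $[1..n]$, and $\cC_n$ for the connected ones.

Planar graphs are the best known example. Others are the graphs of treewidth at most $k$, the graphs with no $K_t$ minor, and the linklessly embeddable graphs. Random graphs from all these classes share many features with random planar graphs~\cite{MSW,Mc}. The proofs of this fact give no way to produce a large random member of the class.

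A first approach to random generation is the Markov chain of Denise, Vasconcellos and Welsh~\cite{DVW}, which adds or deletes one edge at a time. It is defined for every class $\cG$, but we know of no useful bound on its mixing time in this generality.

A second approach starts from an unambiguous decomposition of the class. Bodirsky, Gr\"opl and Kang~\cite{BGK} obtained in this way a polynomial-time sampler for planar graphs. Fusy~\cite{Fu} lowered the cost to $O(n^2)$, and to $O(n)$ for approximate size. He combined Boltzmann samplers~\cite{DFLS}, a bijection for 3-connected planar graphs~\cite{FPS}, and the enumeration by Gim\'enez and Noy~\cite{GN}. Further samplers based on explicit decompositions are given in~\cite{PRS,FP}. No such decomposition is known for $K_6$-minor-free graphs, for instance.

Recently, Zou \emph{et al.}~\cite{Zou} gave polynomial-time samplers for classes of bounded treewidth defined in monadic second-order logic. This covers the minor-closed classes that exclude a planar graph. For a general addable class, we know of no published sampler that runs in less than exponential time.

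\begin{figure}[h]
{\small\begin{tabular}{lll}
Method&Classes&Time for size $n$\\ \hline\hline
Recursive method~\cite{BGK}&planar&polynomial\\
Boltzmann sampler~\cite{Fu}&planar&$O(n^2)$\\
Tree-decompositions~\cite{Zou}&bounded treewidth&polynomial\\
This article&all addable minor-closed&$\exp(\log^c(n/\epsilon))$
\end{tabular}}
\caption{Scope and cost of some random samplers. Only the last one omits a fraction $\epsilon$ of the graphs.}
\end{figure}

We introduce one algorithm that handles all addable minor-closed classes. Apart from a few constants, all it uses about the class is a membership test.

\begin{theorem}[Sampling]\label{th:sample}
For every proper addable minor-closed class $\cG$, there are a constant $c$ and a randomised algorithm with the following property. Given $n\geq2$ and $0<\epsilon<1/2$, it runs in expected time $O(\exp(\log^c(n/\epsilon)))$. Its output is uniformly distributed over a subset of $\cG_n$ with at least $(1-\epsilon)|\cG_n|$ elements. The same holds for $\cC_n$.
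\end{theorem}

\begin{theorem}[Counting]\label{th:count}
Within the same time bound, $|\cG_n|$ and $|\cC_n|$ can be estimated to relative error $\epsilon$, with probability at least $3/4$.
\end{theorem}

The algorithms are described in Sections~\ref{sec:dec} and~\ref{sec:samp}, and analysed in Section~\ref{sec:an}.

\smallskip
\emph{Complexity model.} We count bit operations and assume a source of unbiased random bits. There is no oracle for generating functions.

\smallskip
\emph{Limits of the results.} We do not reach polynomial time, and we do not treat classes that are not addable. The output is within total variation distance $\epsilon$ of uniform, but is not exactly uniform. The constant $c$ depends on $\cG$ and our proof gives no explicit value for it.

\section{Overview}

The sampler is built on an injection that encodes almost every graph of $\cC_n$ by a bipartition of its labels, two graphs of half the size, and a short binary word. It draws these data at random and rejects them unless they encode a graph. The recursion has depth $O(\log n)$, so each level may cost a quasi-polynomial factor. A recursion of this kind was used for context-free languages in~\cite{Gore}.

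A graph with a balanced separator of polylogarithmic size is encoded by cutting along the separator. Dvo\v r\'ak and Norine~\cite{DN} used separators in this way to bound the number of graphs in a class. We cannot expect every random graph to have such a separator, so we need a second cut. It applies to a \emph{sphere}, which is a 3-connected planar graph with pieces glued on its vertices, edges and triangles, together with a few apex vertices. The slice decomposition of Bouttier and Guitter~\cite{BG} turns a sphere into a tree. We cut the tree in two and turn both parts back into spheres.

The main task is to prove that one of the two cuts almost always applies. A graph without a small separator contains many large planar patches, by the flat wall theorem. Consider one of them. If the class forbids every defect in graphs containing such a patch, the graph is a sphere. Suppose instead that the class tolerates one defect, such as a crossing. The defect can then be put anywhere, so it acts as a marked point. In an addable class, the series counting blocks with \emph{two} marked vertices converges at the singularity. With the defect, the series counting patches with \emph{three} marked points converges too. The slice decomposition shows that large patches of this kind are then exponentially rare.

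\section{Addable classes and cores}

All constants, including those in $O(\cdot)$, may depend on $\cG$. Logarithms are natural. For a vertex set $D$, the set of vertices outside $D$ with a neighbour in $D$ is written $N(D)$.

\subsection{Weights}
By~\cite{NSTW,MSW}, $(|\cC_n|/n!)^{1/n}$ tends to a limit $1/\rho\in(0,\infty)$. Moreover the number of components of a uniform graph of $\cG_n$ is stochastically dominated by $1+\mathrm{Pois}(1)$. The \emph{weight} of a labelled graph with $n$ vertices is $\rho^n/n!$. Let $a_n$ be the total weight of $\cC_n$. The next lemma is standard; compare~\cite{GNR}.

\begin{lemma}\label{lem:fin}
We have $\sum_n na_n\leq1$, and $\cG$ has total weight at most $e$. The connected graphs of $\cG$ with two distinct marked vertices in a common block have total weight at most $1$.
\end{lemma}
\begin{proof}
Let $C$ and $B$ be the exponential generating functions of the connected graphs and of the blocks of $\cG$. The series $y=xC'(x)$ satisfies $y=x\exp B'(y)$. For $0<x<\rho$, differentiation gives $y'(1-yB''(y))=y/x>0$. So $yB''(y)<1$, and $y<1$ because $B''\geq1$. The three series in the statement are $y$, $\exp C$ and $y^2B''(y)$. Let $x$ tend to $\rho$.
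\end{proof}

\subsection{Results on graph minors}
We use the usual terms for walls: height, rows, columns, bricks, branch vertices, pegs and subwalls~\cite{KTW}. The \emph{layers} of a wall are its concentric cycles, numbered from the outside.

Let $\Omega$ be a cyclically ordered set of vertices. A \emph{cross} on $\Omega$ is a pair of disjoint paths whose ends alternate in $\Omega$ and which otherwise avoid $\Omega$. A \emph{tripod} on a set $X$ of three vertices is a pair of disjoint connected sets that avoid $X$ and are each adjacent to every vertex of $X$. These are the legless tripods of~\cite{RST}.

\begin{itemize}
\item[(M1)] Membership in $\cG$, and the existence of a bounded number of disjoint paths with given ends, can be tested in polynomial time~\cite{XIII,XX}. Every graph of $\cG$ has a vertex of degree $O(1)$.
\item[(M2)] For fixed $k$, graphs with $k$ roots are well-quasi-ordered by rooted minors~\cite{XXIII}. Say that two of them have the same \emph{type} if, whenever a third graph is glued to them along the roots, both results or neither lie in $\cG$. There are finitely many types, since the type is determined by the rooted minors of bounded size~\cite{XIII,XX}.
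\item[(M3)] A graph of $\cG$ of large treewidth $k$ contains a wall of height at least a constant times $k$~\cite{DH}.
\item[(M4)] Suppose that deleting any set $X$ of at most $w$ vertices from a graph of size $n$ leaves a component $\beta(X)$ with more than $2n/3$ vertices. Then there is a set $U$ of $w$ vertices with $|U\setminus\beta(X)|\leq|X|$ for all such $X$. This is an independent set of the tangle matroid~\cite[Section 12]{X}.
\item[(M5)] (Flat wall theorem~\cite{XIII,KTW}.) There is a constant $r_0$ with the following property. For every wall of large height $k$ in a graph $G\in\cG$, there are a set $A$ of at most $r_0$ vertices, a subwall $W$ of height at least a constant times $k$, a connected subgraph $F\supseteq W$ of $G-A$, and a set $\Omega$ on the outer cycle of $W$ containing its pegs. The graph $F$ contains all edges of $G-A$ at vertices of $F-\Omega$, and has no cross on $\Omega$.
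\item[(M6)] Suppose that in a graph no two vertices separate another vertex from $\Omega$, and that there is no cross on $\Omega$. Then the graph can be drawn in a disc with $\Omega$ in order on the boundary, unless it has a \emph{tripod with legs}~\cite{IX}. This is a tripod on some set $X$, avoiding $\Omega$, together with three disjoint paths from $X$ to $\Omega$ that avoid the tripod and meet $\Omega$ only at their ends. The paths may have length zero.
\end{itemize}

\subsection{Cores}
Let $F$ be a connected graph with a set $Z$ of at least four vertices, called \emph{anchors}. A \emph{pocket} is a nonempty set $D$ of non-anchors such that either $|N(D)|\leq2$, or $|N(D)|=3$ and $D$ contains a tripod on $N(D)$.

Let $V\supseteq Z$. The \emph{torso} on $V$ has vertex set $V$, and two vertices are adjacent in it if $F$ has a path between them with no inner vertex in $V$. For $X\subseteq V$, let $D_X$ be the union of the components of $F-V$ whose neighbourhood is $X$. We call $V$ \emph{tame} if every nonempty $D_X$ is a pocket. In that case a triple $X$ with $D_X\neq\emptyset$ is a \emph{dark} triangle of the torso. An edge $uv$ of the torso is a \emph{link} if $uv\in E(F)$ or $D_{\{u,v\}}\neq\emptyset$. A \emph{core} is a tame set $V$ that meets no pocket $D$ with $N(D)\subseteq V$.

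\begin{lemma}\label{lem:core}
Let $V$ be tame.
\begin{itemize}
\item[(a)] Repeatedly removing from $V$ pockets whose neighbourhood lies in the current set yields a core.
\item[(b)] Every triangle-free subgraph of the torso lifts to a subdivision in $F$. An edge $uv$ is lifted to itself or through some $D_X$ with $u,v\in X$.
\item[(c)] If $V$ is a core, then its torso has no pocket.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Remove a pocket $D$. The new components lie in $D$, so their neighbours lie in $N(D)$. If $|N(D)|=3$, the new set $D_{N(D)}$ contains the tripod of $D$. Every other triple outside $D$ keeps its set $D_X$. So tameness is preserved.

(b) An edge that is not a link lies in a dark triangle. At most two edges of that triangle are needed, and the two sets of its tripod provide them.

(c) Let $D_0$ be a pocket of the torso, with neighbourhood $X$. The components of $F-X$ meeting $D_0$ form a pocket of $F$, because tripods lift by~(b). This pocket meets $V$.
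\end{proof}

\begin{lemma}[uniqueness]\label{lem:uniq}
If $V$ is a core with 3-connected torso, then $V$ is the set of vertices that lie in no pocket.
\end{lemma}
\begin{proof}
Every vertex outside $V$ lies in a pocket $D_X$. Suppose that $v\in V$ lies in a pocket $D$. Choose $D$ so that $X=N(D)$ has as few vertices outside $V$ as possible. The torso has three paths from $v$ to three anchors, disjoint except at $v$. Lift them to $F$. Each of them meets $X$, so $|X|=3$ and each meets $X$ exactly once.

Since $V$ is a core, some $y\in X$ lies in a set $D_Y$. The path through $y$ enters $D_Y$ from a vertex of $Y\cap D$, and leaves it by a vertex $t\in Y$ outside $D\cup X$. One of the other two paths avoids $Y\setminus\{v\}$, so its vertex $y'\in X$ lies outside $D_Y\cup Y$. Each set of the tripod of $D$ is adjacent to both $y$ and $y'$, hence contains a vertex of $Y$. Thus $Y=\{t_1,t_2,t\}$, with $t_i$ in the $i$th set. Moreover $y$ is the only vertex of $X$ in $D_Y$, since a second path would also have to leave by $t$.

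Delete the vertices of $D_Y$ from the two sets, and add to them the two sets of a tripod of $D_Y$. This shows that $D\cup D_Y$ is a pocket with neighbourhood $(X\setminus\{y\})\cup\{t\}$, contrary to the choice of $D$.
\end{proof}

\begin{lemma}[planar parts have no pockets]\label{lem:k33}
Let $V$ be tame and let $D$ be a pocket whose neighbourhood is a triple $X\subseteq V$. Suppose that the torso has connected sets $K\subseteq D$ and $K'$ outside $D\cup X$, each adjacent to all of $X$. Then the subgraph of the torso on $(D\cap V)\cup X\cup K'$ has no plane drawing in which $X$, if dark, bounds a face.

In particular, a tame set is a core if its torso is a 3-connected plane graph whose dark triangles bound faces.
\end{lemma}
\begin{proof}
If $X$ is dark, put a new vertex in its face. Together with $K$, $K'$ and $X$ it gives a $K_{3,3}$ minor. If $X$ is not dark, both sets of the tripod of $D$ meet $V$. Their traces on $V$ are connected in the torso and adjacent to all of $X$. With $K'$ and $X$ they give a $K_{3,3}$ minor.

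For the last statement, suppose that a pocket $D$ with $N(D)\subseteq V$ meets $V$. Some anchor lies outside $D\cup N(D)$. So $N(D)$ is a cut of the torso, and 3-connectivity provides $K$ and $K'$.
\end{proof}

\begin{lemma}\label{lem:disc}
Suppose that $F$ has no cross on $\Omega$, and let $V$ be a core for the anchors $\Omega$. Then the torso can be drawn in a disc with $\Omega$ on the boundary, and its dark triangles bound faces. Any $k\leq3$ of its vertices are joined to $\Omega$ by $k$ disjoint paths.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:core}, the torso has no cross and no pocket. This gives the last statement, by Menger's theorem.

Suppose that the torso has a tripod $(D_1,D_2)$ on $X$ with legs, chosen with the shortest possible legs. As there is no pocket, some path avoiding $X$ leads from the tripod to a leg or to $\Omega$. Take a shortest one, say from $D_1$. If it ends on a leg at $y$, add its interior to $D_1$ and add the part of that leg before $y$ to $D_2$. This shortens the leg. If it ends at a fourth vertex of $\Omega$, continue it through $D_1$ to the opposite leg, and join the other two legs through $D_2$. This is a cross. Both cases are impossible, so (M6) gives the drawing.

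If a dark triangle $X$ enclosed a vertex, then $D_X$ and the components of $F-X$ containing the enclosed vertices would form a pocket meeting $V$.
\end{proof}

\section{Decomposition of a graph into two halves}\label{sec:dec}

\subsection{Skeletons and spheres}
For $k\in\{1,2,3\}$, a \emph{$k$-cell of rank $r$} is a graph with $k$ ordered \emph{poles}, $r$ ordered \emph{apices}, and some \emph{inner} vertices, subject to the following conditions.
\begin{itemize}
\item Each component of the subgraph on the inner vertices is adjacent to all poles.
\item An edge with no inner end either joins the pole of a 1-cell to an apex, or joins the two poles of a 2-cell.
\item A 2-cell has an edge between its poles or has an inner vertex.
\item The inner vertices of a 3-cell contain a tripod on its poles.
\end{itemize}
Three cells without inner vertices are called \emph{basic}: the bare vertex, the \emph{full} vertex adjacent to all apices, and the bare edge.

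A \emph{diagram} is a simple graph drawn on the oriented sphere, in which some triangular faces are called dark and some edges are called links. Every edge must be a link or border a dark face. The other faces are \emph{light}. To \emph{decorate} a diagram, glue a 1-cell on each vertex, a 2-cell on each link, and a 3-cell in each dark face with its poles in clockwise order. Then identify the $i$th apices of all cells, for each $i$, and erase the edges of the diagram itself.

A \emph{skeleton} is a 3-connected diagram, and a \emph{sphere} is a decorated skeleton. Lemmas~\ref{lem:uniq} and~\ref{lem:k33} have the following consequence, which is used many times.
\begin{quote}
$(*)$ The skeleton and cells of a sphere are determined by its underlying graph, its list of apices, four of its skeleton vertices, and one bit of orientation.
\end{quote}
They can be computed in polynomial time, since pockets can be found by trying all triples and using (M1).

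\subsection{A grammar for skeletons}
A skeleton is \emph{rooted} if one dark face and one link are marked. A rooted skeleton has no symmetry. Consider the grammar
\begin{equation}\label{eq:gr}
\begin{aligned}
\Ub&=z+x\Uw^2+ux\,(1+\Ub)^3(1+x\Uw)^2,\\
\Uw&=z+\Ub^2+u\,(1+x\Uw)^3(1+\Ub)^2.
\end{aligned}
\end{equation}
In a derivation tree, each node has at most five subtrees and at most four \emph{atoms} $x,z,u$. A tree without atom $x$ has at most three atoms.

\begin{lemma}[from~\cite{BG}]\label{lem:gr}
Rooted skeletons are in bijection with the derivation trees of $\Ub$ or $\Uw$ that contain an atom $x$. The atoms $x$, $z$ and $u$ count respectively the vertices off the root face, the unmarked links, and the unmarked dark faces. The bijection and its inverse take polynomial time.
\end{lemma}
\begin{proof}
Colour the vertices of the skeleton black. Draw the links as thin lenses and the dark faces as triangles, meeting only at vertices. Put a white vertex in each remaining region and join it to the corners of that region. This gives a bipartite map with one quadrangle per link and one hexagon per dark face.

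Its cycles of length 2 or 4 are the closed curves that meet the skeleton in one or two vertices only. So, as in~\cite{MS}, skeletons correspond exactly to the maps of this kind with at least four black vertices that are \emph{irreducible}. This means that there is no cycle of length 2 and that every cycle of length 4 bounds a face.

Bouttier and Guitter~\cite{BG} cut such maps along shortest paths. By the bijective proof of their pointing formula, a map with an outer hexagon and a marked quadrangle corresponds to one slice. Their slices satisfy
$$R=1+U_0,\qquad U_0=U_1,\qquad U_1=z+U_1^2+U_2,\qquad U_2=uR^5.$$
We only have to record colours. Let $\{i,j\}=\{\bullet,\circ\}$, index a slice by the colour of its origin, and give weight $t_i$ to each vertex of colour $i$ off its right boundary. The second and third identities move the origin by one step, and the five factors of the last one alternate. Hence
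\begin{gather*}
R_i=t_i+U_{0,i},\qquad U_{0,i}=U_{1,j}/t_j,\qquad U_{2,i}=uR_i^3R_j^2,\\
U_{1,j}=zt_it_j^2+U_{1,i}^2/t_i^2+U_{2,i}/t_i.
\end{gather*}
Putting $U_{1,j}=t_it_j^2U_i$, $t_\bullet=x$ and $t_\circ=1$ gives~\eqref{eq:gr}.
\end{proof}

For $u=0$, this is the grammar of bicoloured binary trees on which Fusy's sampler is based.

\subsection{Cutting a graph}\label{sec:cut}
Fix integers $N$ and $w$, put $L=\log N$, and consider graphs of size $n\leq N$. A \emph{code} for $G$ is a list of connected graphs of $\cG$, called \emph{pieces}, together with a binary word. The vertex sets of the pieces partition $V(G)$, and a fixed polynomial-time procedure rebuilds $G$ from the code. Naming a vertex costs $O(L)$ bits.

Our constructions first produce graphs of $\cG$ that may be disconnected or contain \emph{dummy} vertices, such as second copies of separator vertices. Each extra component and each dummy can be eliminated for $O(L)$ bits. Components are joined by recorded bridges. To eliminate a dummy, choose a vertex of degree $O(1)$, exchange its name with that of the dummy, delete it, record its neighbours, and reconnect the graph. In the same way, a vertex can be moved from one piece to another, where it is added as a leaf. These operations stay in $\cG$ by addability.

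\smallskip
\emph{Cutting along a separator.} Let $G\in\cC_n$ with $n\geq1000w$. Suppose that deleting a set $X$ of at most $w$ vertices leaves only components of size at most $0.99n$. Group them into two sets $Y_1,Y_2$ of size at most $0.99n$. Each graph $G[X\cup Y_i]$ has at most $w+1$ components. We get a code with at most two pieces and $O(wL)$ bits.

\smallskip
\emph{Cutting a sphere.} Suppose that a set $A$ of at most $r_0$ vertices and a component $F$ of $G-A$ form a sphere with apices $A$, when edges inside $A$ are ignored. Call $G-V(F)$ the \emph{remainder}. Suppose that each cell has fewer than $n/100$ inner vertices, and that fewer than $n/100$ vertices lie outside $F$ and $A$.

Root the skeleton. If this is impossible, first add a dummy link, or a dummy vertex of degree 3 next to a dummy dark face. Compute the derivation tree. Pair the atoms of each kind with the corresponding elements of the skeleton, in a fixed order. Let each atom carry the cell of its element, and let an atom $x$ also carry the vertex itself. The \emph{mass} of a subtree is the number of vertices that it carries.

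For large $n$, the whole tree has mass at least $0.9n$. Take a lowest node of mass greater than $n/2$. Its own atoms have mass at most $0.05n$, so its heaviest subtree $\tau$ has mass between $0.09n$ and $n/2$. Now $\tau$ is a derivation tree, and so is the tree obtained by replacing $\tau$ with a single atom $z$. Both contain an atom $x$.

Convert the two trees into rooted skeletons, and give each element the cell carried by its atom. The second skeleton also keeps the marked link and the corners of the root face, with their cells. Make both root faces light, adding links on their sides. Elements still without a cell receive a bare vertex or a bare edge. We obtain two spheres, and \emph{each of their cells is basic or is a cell of the original sphere}, with its poles possibly rotated.

The pieces are these two spheres, the remainder, and the cell of the root face. Each has size at most $0.99n$, and has $O(1)$ components and dummies. By $(*)$, $O(L)$ bits suffice to recover the two trees with their cells, graft them together, and rebuild $G$. So we have a code, provided that the two spheres lie in $\cG$.

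\smallskip
The procedure $\Cut(G)$ tries all separators $X$. It then tries all sets $A$ with four skeleton vertices. It returns the first code that it finds, and \emph{fails} if there is none. It runs in time $N^{O(w)}$.

\subsection{Halving a graph}
The procedure $\Halve(G)$ keeps two bins and a current piece, which is initially $G$. While the current piece has size at least $1000w$, it applies $\Cut$ to it. The largest resulting piece becomes current. The others are put, one at a time, into the lighter bin. No bin ever exceeds $n/2$ vertices, because a larger piece is still to come.

Each round shrinks the current piece by a factor $0.991$ or better, so there are $O(L)$ rounds. At the end, the last piece is put into a bin and the pieces in each bin are joined by bridges. Then $O(w)$ vertices are moved, so that the bins have sizes $n'=\lfloor n/2\rfloor$ and $n''=\lceil n/2\rceil$. If $n<1000w$, we simply write all of $G$ in the word and take two paths as pieces.

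Thus $\Halve$ is an injection from the graphs of $\cC_n$ on which no $\Cut$ fails into
\begin{equation}\label{eq:data}
\binom{[1..n]}{n'}\times\cC_{n'}\times\cC_{n''}\times\{0,1\}^\kappa,\qquad\kappa=O(wL^2).
\end{equation}
It takes time $N^{O(w)}$, and it has a polynomial-time left inverse \textsc{Merge}.

\section{The samplers}\label{sec:samp}

Given $n$ and $\epsilon$, take $N=\max(N_0,\lceil n/\epsilon\rceil)$ and $w=\lceil L^{c_1}\rceil$, where $N_0$ and $c_1$ are large constants.

\subsection{Connected graphs}
Let $\cH_1=\cC_1$. For $2\leq n\leq N$, let $\cH_n$ consist of the graphs of $\cC_n$ on which $\Halve$ succeeds and returns two graphs in $\cH_{n'}$ and $\cH_{n''}$.

\medskip
\noindent\fbox{\begin{tabular}{ll}
$\Gamma\cH(n)$:& if $n=1$, return the graph with one vertex;\\
&repeat\\
&\quad $G_1\leftarrow\Gamma\cH(n')$; $G_2\leftarrow\Gamma\cH(n'')$; \{independent calls\}\\
&\quad draw an $n'$-subset $P$ of $[1..n]$ and a word $\omega\in\{0,1\}^\kappa$ uniformly;\\
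&\quad $G\leftarrow\textsc{Merge}(P,G_1,G_2,\omega)$\\
&until $G\in\cC_n$ and $\Halve(G)=(P,G_1,G_2,\omega)$;\\
&return $G$
\end{tabular}}
\medskip

Each graph of $\cH_n$ is accepted for exactly one choice of the data. By induction, the output is uniform on $\cH_n$. One attempt succeeds with probability
\begin{equation}\label{eq:acc}
p_n=\frac{|\cH_n|}{\binom n{n'}\,|\cH_{n'}|\,|\cH_{n''}|\,2^\kappa}.
\end{equation}

\subsection{General graphs}\label{sec:gen}
Encode a graph with at most $L+2$ components by joining them with bridges in a fixed way, and listing these bridges in a word of length $\kappa'=O(L^2)$. The sampler draws a graph by $\Gamma\cH(n)$ and a uniform word, and deletes the listed edges. It accepts if the result has exactly this encoding, and starts again otherwise. Its output is uniform over the graphs whose connected version lies in $\cH_n$.

\section{Analysis of the time complexity}\label{sec:an}

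\subsection{Reduction to one estimate}

\begin{proposition}\label{prop:key}
There is a constant $\alpha$ such that the following holds for all large $N$, all $w\geq L^\alpha$ and all $n$ with $1000w\leq n\leq N$. The graphs of $\cC_n$ on which $\Cut$ fails have total weight at most $\exp(-w^2/L^\alpha)$.
\end{proposition}

It is essential that the exponent grows faster than the length of the word, which is linear in $w$.

\begin{claim}
Proposition~\ref{prop:key} implies Theorems~\ref{th:sample} and~\ref{th:count}.
\end{claim}
\begin{proof}
\emph{Failure of $\Halve$.} A graph on which $\Halve$ fails has a code of $O(wL^2)$ bits in which $\Cut$ fails on the last piece. Since $\sum a_n\leq1$, these graphs have weight at most $\exp(O(wL^2)-w^2/L^\alpha)$. With $b=\alpha+3$, this is at most $\exp(-w^2/L^b)$ whenever $w\geq L^b$.

\emph{A lower bound on $a_n$.} Put $f(n)=-\log a_n\geq0$. Taking $N=2n$ in~\eqref{eq:data} gives, for large $n$ and every $w\geq L^b$,
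\begin{equation}\label{eq:boot}
f(2n)\geq\min\bigl(2f(n)-O(wL^2),\;w^2/L^b\bigr)-1.
\end{equation}
Let $d=2b+5$, and suppose that $f(m)\geq\log^dm$ for some large $m$. We show by induction that
$$f(2^jm)\geq F_j:=2^{j-1}(1+2^{-j/4})f(m).$$
This holds for $j=0$. For the step from $j$ to $j+1$, apply~\eqref{eq:boot} with $w=\lceil(2^{j+2}f(m)L^b)^{1/2}\rceil$, where $L\leq(j+2)\log m$. Then $w\geq L^b$ and $w^2/L^b\geq F_{j+1}+1$. The slack $2F_j-F_{j+1}$ is a positive constant times $2^{3j/4}f(m)$. For large $m$ it exceeds the loss $O(wL^2)+1=O(2^{j/2}f(m)^{1/2}L^{b+2})$. This completes the induction.

It follows that $f$ grows linearly along a subsequence, which contradicts $a_n^{1/n}\to1$. Hence $a_n\geq\exp(-L^d)$ for all $n\leq N$, once $N$ is large.

\emph{The graphs that are missed.} Let $y_n$ be the weight of $\cC_n\setminus\cH_n$. By~\eqref{eq:data},
$$y_n\leq\exp(-w^2/L^b)+2^\kappa(y_{n'}+y_{n''}),$$
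so $y_n\leq\exp(O(wL^3)-w^2/L^b)$. With $c_1=b+d+5$ we get $y_n/a_n\leq\exp(-L^3)\leq\epsilon$.

\emph{Time.} By~\eqref{eq:acc}, $p_n\geq(a_n-y_n)2^{-\kappa}\geq\exp(-L^{O(1)})$. An attempt costs two recursive calls and time $N^{O(w)}$, and the recursion has depth $O(L)$. So the expected time is $\exp(L^{O(1)})$.

The sampler of Section~\ref{sec:gen} misses a fraction at most $1/\lceil L\rceil!+2^{\kappa'}\exp(-L^3)\leq\epsilon$ of $\cG_n$. It accepts with probability at least $2^{-\kappa'-1}$. This proves Theorem~\ref{th:sample}.

Finally, unfolding~\eqref{eq:acc} writes the size of each sampled set as a known number times a product of at most $n$ acceptance probabilities. Each is at least $\exp(-L^{O(1)})$. So repeated trials estimate all of them to relative error $\epsilon/(10n)$ in time $\exp(L^{O(1)})$, with probability at least $3/4$. Running this with $\epsilon/2$ in place of $\epsilon$ proves Theorem~\ref{th:count}.
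\end{proof}

The rest of the article proves Proposition~\ref{prop:key}.

\subsection{Palettes and obstacles}
The type of a cell is taken with its poles and apices as roots. A \emph{palette} of rank $r\leq r_0$ is a set $T$ of types of cells of rank $r$. It must contain the types of the basic cells and be closed under rotating the poles. There are finitely many palettes. A \emph{$T$-diagram} or \emph{$T$-sphere} is a diagram or skeleton decorated with cells whose types lie in $T$. We call $T$ \emph{admissible} if all $T$-diagrams lie in $\cG$.

There are two kinds of \emph{obstacle} that can be added to a $T$-diagram. One cell may have a given type outside $T$, or two bare edges may cross once. We say that $T$ \emph{tolerates} an obstacle if all $T$-diagrams with this obstacle lie in $\cG$.

Let $\lambda_k$ be the total weight of the $k$-cells with types in $T$. Only inner vertices count here, except that $\lambda_1$ includes a factor $\rho$ for the pole. Thus $\lambda_1\geq\rho$ and $\lambda_2\geq1$. Give a skeleton the weight $\lambda_1$ per vertex, $\lambda_2$ per link and $\lambda_3$ per dark face. Let $\Xi_v$ be the total weight of the rooted skeletons with $v$ vertices, with no factor for the root face.

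\begin{lemma}[an obstacle forces exponential decay]\label{lem:obs}
If $T$ is admissible and tolerates an obstacle, then $\Xi_v=O(\theta^v)$ for some $\theta<1$.
\end{lemma}
\begin{proof}
A \emph{window} is a light triangular face whose sides are links. To \emph{stack} a vertex in a window is to join a new vertex to its corners by three links. Let $\sigma_j$ be the total weight of the skeletons with $j$ distinct marked windows, the first of which has a marked corner.

\smallskip
\emph{Step 1: $\sigma_2<\infty$.} Stack vertices $p$ and $q$ in the two windows. Decorate $p$ and $q$ as full vertices, their links as bare edges, and everything else by $T$. This gives a connected graph of $\cG$ in which $p$ and $q$ lie in a common block. Given this graph with $p$ and $q$ marked, the apices and three skeleton vertices are among the $r+3$ neighbours of $p$. By $(*)$ there are $O(1)$ ways to undo the construction. So $\sigma_2<\infty$ by Lemma~\ref{lem:fin}.

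In particular all $\lambda_k$ are finite. Hence adding or removing boundedly many vertices and links, or making a dark face light, divides a weight by at most a constant.

\smallskip
\emph{Step 2: if a cell is tolerated, then $\sigma_3<\infty$.} Treat the first two windows as in Step~1, and put a fixed cell of the tolerated type in the third. A 3-cell is inserted directly. A 1-cell or 2-cell is put on a stacked vertex or on one of its links. The result is in $\cG$. By $(*)$ we recover the skeleton from the graph and $p,q$ in $O(1)$ ways. The third window is located by the only cell whose type is not in $T$. Lemma~\ref{lem:fin} applies again.

\smallskip
\emph{Step 3: if a crossing is tolerated, then $\sigma_3<\infty$.} The difficulty is that a crossing could be hidden inside a pocket. Stack vertices $p,q,o$ in the three windows, and call the resulting skeleton $S$. Take as anchors $p$, $q$ and their neighbours. Let $D$ be a maximal connected set of vertices of $S$ that contains $o$, contains no anchor, and has exactly three neighbours. Write $X=N(D)=\{a,b,c\}$.

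Cut $S$ along $X$ and close both parts with a window on $X$. Both are skeletons. The part containing $D$ has two marked windows, namely $X$ and a face at $o$. These parts have total weight $O(\sigma_2)$. So it suffices to bound the total weight of the other parts $S_1$, which contain $p$ and $q$.

Some side of $X$, say $ab$, is not a side of the first two windows. Make the face beyond $ab$ light, adding links where needed. Let $g$ be one of its corners other than $a$ and $b$. Delete $ab$. Let $J=K_{3,3}$, with classes $\{x_1,x_2,x_3\}$ and $\{y_1,y_2,y_3\}$. Insert $J$ in the merged face, and join $x_1,y_1,x_2,y_2$ to $a,g,b,c$ respectively. The resulting graph $S'$ has a drawing with one crossing, inside $J$. Decorate the new vertices and edges with bare cells and the rest as in Step~1. We obtain a graph of $\cG$.

Contracting $J$ to a vertex gives a 3-connected plane graph. Indeed this graph arises from $S_1$ by subdividing $ab$ and joining the new vertex to $g$ and $c$. It follows that $S'$ is 3-connected. We claim that $V(S')$ is a core of the decorated graph without its apices. Otherwise some pocket has a triple $X'\subseteq V(S')$ as neighbourhood and meets $V(S')$ in a nonempty set $D'$. There are three cases.
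\begin{itemize}
\item \emph{$J$ avoids $D'$.} A vertex of $J$ then has at most one neighbour in the pocket, whereas a vertex of $X'$ needs two. So $J$ avoids $X'$ as well. Contracting $J$ contradicts Lemma~\ref{lem:k33}.
\item \emph{$J$ meets $D'$ and is not contained in $D'\cup X'$.} Then $X'$ is a class of $J$. As $S_1-ab$ is connected and contains the anchors, the pocket is the single vertex $x_3$ or $y_3$. It has no tripod.
\item \emph{$J$ is contained in $D'\cup X'$.} Form $X''$ from $X'$ by replacing each vertex of $J$ with its neighbour outside $J$, if it has one, and dropping it otherwise. Then $D''=D'\setminus(V(J)\cup X'')$ contains $\{a,g,b,c\}\setminus X''$, which is nonempty. All its neighbours in $S_1$ lie in $X''$. So $X''$ is a 3-cut of $S_1$, and $D''$ is one of its two sides. Also $X''\neq X$, because $X$ bounds a face. Then $D\cup D''$ contradicts the maximality of $D$.
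\end{itemize}
By Lemma~\ref{lem:uniq}, $S'$ and its cells can be recovered from the graph and $p,q$ in $O(1)$ ways. Since $S'-x_3$ is planar, every $K_{3,3}$ subgraph of $S'$ contains $x_3$, hence $y_3$, and so equals $J$. Thus $S_1$ is recovered in $O(1)$ ways, and Lemma~\ref{lem:fin} gives $\sigma_3<\infty$.

\smallskip
\emph{Step 4: conclusion.} Take a rooted skeleton with a marked vertex, and turn its root face into a window. At the marked link, and then at the marked vertex, do the following. Take an incident face and make it light. Join a new vertex to three consecutive corners that include the mark, and mark one of the new triangles. If the face was already marked, move that mark to another new triangle. Add links where needed. This yields three marked windows, and it can be undone in $O(1)$ ways. Hence $\sum_vv\,\Xi_v=O(\sigma_3)<\infty$.

Put $(x,z,u)=(s\lambda_1,\lambda_2,\lambda_3)$ in~\eqref{eq:gr}, and write the system as $\mathbf U=\Phi(s,\mathbf U)$. By Lemma~\ref{lem:gr}, $\mathbf U$ and its derivative $\mathbf U'$ are finite at $s=1$. There $\mathbf U'=\partial_s\Phi+M\mathbf U'$, where the Jacobian $M$ is nonnegative and irreducible, $\partial_s\Phi$ is nonnegative and nonzero, and $\mathbf U'$ is positive. So $M$ has spectral radius less than $1$. By the implicit function theorem $\mathbf U$ is analytic at $s=1$. By Pringsheim's theorem its radius of convergence exceeds $1$.
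\end{proof}

\subsection{Patches}
From now on, $G\in\cC_n$ has no separator of the kind used by $\Cut$. So each set $X$ of at most $w$ vertices leaves a component $\beta(X)$ with more than $0.99n$ vertices.

\begin{lemma}[a central wall]\label{lem:wall}
$G$ has a wall of height at least a constant times $w$ with the following property. For every set $X$ of at most $r_0+3$ vertices, all but $O(1)$ branch vertices of the wall lie in $\beta(X)$.
\end{lemma}
\begin{proof}
Take $U$ from (M4). Any two subsets of $U$ of equal size $k$ are joined by $k$ disjoint paths. Indeed, if $|X|<k$, both subsets meet $\beta(X)$. Let $G_0$ be a minimal minor of $G$, rooted at $U$, in which this property holds. Such a well-linked set forces treewidth at least $w/4-1$. So (M3) gives a wall in $G_0$. Lift it to $G$, with its branch vertices in distinct branch sets.

Given $X$, let $X_0$ be the set of vertices of $G_0$ whose branch sets meet $X$. Let $D_0$ consist of those whose branch sets avoid $X\cup\beta(X)$. Then $N(D_0)\subseteq X_0$. Root $G_0[D_0\cup X_0]$ at $X_0\cup(U\cap D_0)$, which has at most $2|X|$ elements.

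Record which sets of pairs of roots can be joined in this subgraph by internally disjoint paths avoiding the other roots. By minimality of $G_0$, no proper rooted minor of the subgraph has the same record. There are finitely many records, so by (M2) only finitely many rooted graphs are minimal in this sense. Hence $|D_0\cup X_0|=O(1)$.
\end{proof}

Apply (M5) to this wall, obtaining $A$, $W$, $F$ and $\Omega$. Take a core of $F$ for the anchors $\Omega$, and draw its torso as in Lemma~\ref{lem:disc}. Away from $\Omega$, each vertex, link and dark face of the torso carries a cell of $G$ with apices $A$, whose inner vertices form the corresponding set $D_X$.

The wall survives in the torso. Indeed, a set $X$ of at most three vertices meets at most three rows and three columns. The other rows and columns are connected to a peg, so they avoid $D_X$. Any two components of $W\cap D_X$ have a common neighbour in $X$. Hence $W\cap D_X$ lies within boundedly many consecutive rows and columns.

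Thin out the rows and columns of $W$ by a large constant factor. Then the thinned wall meets each $D_X$ only in parts of one subdivided edge or one subdivided claw. Replacing these parts by edges of the torso gives a wall in the torso. Each of its branch vertices is a branch vertex of $W$, or a pole of a cell containing one. After passing to a subwall of half the height, the outer cycle of each subwall bounds a disc that contains this subwall and avoids $\Omega$.

The \emph{colour} of a cell consists of its set of neighbours in $A$ and, for each $A'\subseteq A$ containing this set, its type with apices $A'$, up to rotation. There are $t=O(1)$ colours. A \emph{patch of order $h$} is a subwall divided into an $h\times h$ array of \emph{blocks}, which are subwalls of height at least $500$. We require that every colour present in the disc of the patch occurs inside the 30th layer of every block. Patches are a form of the homogeneous walls of~\cite{XIII}.

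\begin{lemma}\label{lem:patch}
For $h\geq2$, there are $\lfloor w/h^{O(1)}\rfloor^2$ patches of order $h$ with disjoint discs.
\end{lemma}
\begin{proof}
It suffices to find a patch in each subwall of height $(1000h)^{t+1}$. Divide the subwall into blocks. If one of its colours is missing inside the 30th layer of a block, start again with that part of the block. One colour is lost, and the height is divided by at most $1000h$. So the process stops after at most $t$ rounds.
\end{proof}

The \emph{apices} of a patch are the vertices of $A$ adjacent to its cells. Its \emph{palette} consists of the types of its cells with respect to these apices, their rotations, and the basic types.

\subsection{Either an obstacle is tolerated or the graph is a sphere}

\begin{lemma}\label{lem:dich}
There is a constant $h_0$ with the following property. Consider a patch of order at least $h_0$, with apices $A'$ and palette $T$. Then $T$ is admissible. If $T$ tolerates no obstacle, then $A'$ and the component $F'$ of $G-A'$ containing the patch form a $T$-sphere. Its skeleton and cells agree with those of the patch inside the 20th layer.
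\end{lemma}
\begin{proof}
Let $\Delta$ be the part of the plane torso in the closed disc of the patch, and let $\Gamma_i$ be the $i$th layer of the patch. Fix four disjoint paths of the wall that cross all layers from $\Gamma_{61}$ to $\Gamma_{20}$. Coming from inside, they first meet $\Gamma_{60}$ at four vertices, called \emph{ports}.

\smallskip
\emph{Step 1: drawing a diagram in the patch.} Consider a $T$-diagram. Replacing a cell by one of the same type does not affect membership in $\cG$. So we may assume that each cell is basic or has a type present in the patch.

Replace each non-basic cell by a node joined to its poles. At a full vertex, attach one node for each apex. It stands for a cell of the patch adjacent to that apex, which will be contracted into the vertex. Split the vertices into subcubic trees and subdivide the edges. We get a triangle-free subcubic plane graph. If the order of the patch is large enough, a subdivision of this graph can be drawn in the wall inside $\Gamma_{60}$, with the nodes in distinct blocks and nothing else in those blocks.

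In the block of a node of degree $k$, choose a cell of the required type inside the 30th layer. Fix $k$ disjoint paths of the wall leading out of the block across the layers. The poles can be joined to their exits by $k$ disjoint paths within the block. Indeed, a set of fewer than $k$ vertices misses one of these wall paths, one of three layers around the cell, and one of the $k$ paths from the poles to $\Omega$ given by Lemma~\ref{lem:disc}. So Menger's theorem applies.

Planarity preserves the cyclic order of the paths, and the outer layers of the block leave room to correct a rotation. We may assume that no path uses an edge between two poles. By Lemma~\ref{lem:core}(b), the drawing lifts to $G$ without entering the chosen cells. Thus $G$ has a minor that differs from the diagram only by cells of equal type. So the diagram lies in $\cG$.

The same construction handles a diagram with an obstacle. Put the obstacle at infinity, and lead its at most four edges to the ports. A crossing is then completed by a cross on the ports outside $\Gamma_{60}$. A cell is completed by a cell of that type outside $\Gamma_{60}$, joined to the ports by disjoint paths in the right cyclic order.

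There are finitely many palettes and obstacles. For each failure of admissibility or tolerance, fix one diagram that witnesses it. Choose $h_0$ large enough for all these diagrams. Then $T$ is admissible, and it tolerates every obstacle that is available outside $\Gamma_{60}$ in the above sense.

\smallskip
\emph{Step 2: a core of $F'$.} Take as anchors four branch vertices inside $\Gamma_{60}$, in distinct rows. Let $V_0$ consist of all vertices of $F'$ except the inner vertices of the cells of $\Delta$. This set is tame, and strictly inside $\Gamma_1$ its torso is $\Delta$.

We claim that no pocket $D$ with $X=N(D)\subseteq V_0$ contains a vertex $v\in V_0$ inside $\Gamma_{10}$. The rows and columns that avoid $X$, taken strictly inside $\Gamma_1$, form a connected graph containing an anchor. So they avoid $D$. They contain a cycle $\Gamma$ that surrounds $v$.

There are three paths from $v$ to $\Gamma$ that are disjoint except at $v$, by the last statement of Lemma~\ref{lem:disc} and Menger's theorem. Hence $X$ is a triple inside $\Gamma$, and so all of $D\cap V_0$ is inside $\Gamma$. The three paths also provide the sets $K$ and $K'$ of Lemma~\ref{lem:k33}. That lemma contradicts the planarity of $\Delta$.

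Let $V\subseteq V_0$ be a core obtained as in Lemma~\ref{lem:core}(a), and let $S$ be its torso. By the claim, $S$ and its cells agree with $\Delta$ inside $\Gamma_{20}$. No two vertices separate the anchors from each other, since they are branch vertices of the wall. As $S$ has no pocket, it is 3-connected. Let $S^*$ be $S$ with everything strictly inside $\Gamma_{60}$ deleted.

\smallskip
\emph{Step 3: $S$ is planar.} Assume that $T$ tolerates no obstacle. By Step~1, $S^*$ has no cross on the ports. Take a core of $S^*$ with the ports as anchors. Its torso is planar, by Lemma~\ref{lem:disc}.

Let $D_X$ be a nonempty set removed by this core. It meets $\Gamma_{60}$, for otherwise it would be a pocket of $S$. The set $X$ misses one of the four paths to the ports and one of the cycles $\Gamma_{51},\dots,\Gamma_{54}$. Hence $D_X$ avoids that cycle. The component of $D_X$ meeting $\Gamma_{60}$ lies inside the cycle, and so do $X$ and the other components.

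Consequently the part of $S$ on and outside $\Gamma_{50}$ is a subgraph of a planar torso. Now consider the bridges of $\Gamma_{50}$ in $S$. One of them contains $\Gamma_{40}$ and everything beyond it, and its union with $\Gamma_{50}$ is planar, as we have just seen. The others lie in $\Delta$. The drawing of $\Delta$ shows that the inner bridges do not overlap each other, and that the outer bridges do not overlap each other. So $S$ is planar, by the classical criterion of~\cite{AP}.

\smallskip
\emph{Step 4: $S$ gives a $T$-sphere.} Draw $S$ with the orientation of $\Delta$. Suppose that a dark triangle $X$ does not bound a face, so that it separates $S$. Consider the side that avoids the rows and columns missed by $X$. If this side has no anchor, then together with $D_X$ it gives a pocket meeting $V$. If it has an anchor, then $X$ lies inside $\Gamma_{20}$, where dark triangles bound faces. Both cases are impossible. So $S$ is a skeleton, and $F'$ and $A'$ form a sphere.

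Suppose that one of its cells, with $k$ poles, has a type outside $T$. Its poles are not inside $\Gamma_{20}$. By 3-connectivity they are joined to $\Gamma_{60}$ by $k$ disjoint paths. The Menger argument of Step~1, with three layers between $\Gamma_{20}$ and $\Gamma_{60}$, joins them in $S^*$ to any $k$ ports. The cyclic order is preserved because $S$ is planar. So $T$ tolerates this cell, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
There are finitely many palettes, so we may use the same $\theta$ for all those covered by Lemma~\ref{lem:obs}. Let $K$ be a large constant and put $h=\lceil KL^2\rceil$. Let $G\in\cC_n$ be a graph on which $\Cut$ fails. By Lemma~\ref{lem:patch}, it has $m=\lfloor w/h^{O(1)}\rfloor^2$ disjoint patches of order $h$.

\smallskip
\emph{Every patch has a palette that tolerates an obstacle.} Otherwise Lemma~\ref{lem:dich} gives a $T$-sphere with $T$ admissible. Let $D$ be the set of inner vertices of one of its cells, or the set of vertices outside $F'$ and $A'$. Then $|N(D)|\leq r_0+3$.

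Inside the 20th layer of the patch there are at least $h$ branch vertices of $W$, which are skeleton vertices or lie in distinct cells. At most one of them is in $D$, and by Lemma~\ref{lem:wall} all but $O(1)$ of them are in $\beta(N(D))$. So this component is disjoint from $D$, and $|D|<n/100$.

The sphere can therefore be cut as in Section~\ref{sec:cut}. The two resulting spheres are $T$-spheres, so they lie in $\cG$. Then $\Cut$ does not fail, a contradiction.

\smallskip
\emph{Every patch contains a disc with a short boundary.} Let $\ell_i$ be the length of its $i$th layer in the torso, and let $s_i$ be the number of torso vertices on or inside that layer. Then $s_{i+1}\leq s_i-\ell_i$. If $\ell_i>s_i/(KL)$ for all $i$, then $s_{i+1}\leq e^{-1/(KL)}s_i$. Since $s_1\leq N=e^L$, there would be at most $KL^2+1$ layers, which is false. So some layer has length $\ell$ and bounds a disc with $s\geq K\ell L$ torso vertices.

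\smallskip
\emph{These discs are expensive.} Delete from $G$ the skeleton vertices, links and dark faces strictly inside the $m$ chosen cycles, with their cells. What remains is a graph $G_0\in\cG$. To recover $G$, we need for each disc its palette, the ordered lists of its $\ell$ boundary vertices and of its apices in $G_0$, and its decorated interior.

Close a disc by a new vertex joined to the whole boundary, and make the boundary edges and the new edges links. Take one of the new triangles as a dark root face, and mark one of its new edges. This gives a rooted skeleton with $s+1$ vertices. By Lemma~\ref{lem:obs}, the possible decorated interiors have total weight at most $e^{O(\ell)}\theta^s$. Each disc therefore contributes a factor of at most
$$\sum_{\ell\geq3}e^{O(\ell)}N^{\ell+r_0}\sum_{s\geq K\ell L}\theta^s,$$
which is less than $1/e$ when $K$ is large enough. The graphs $G_0$ have total weight at most $e$, by Lemma~\ref{lem:fin}. So the graphs on which $\Cut$ fails have total weight at most $e^{1-m}$.

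Since $h=O(L^2)$, we have $m-1\geq w^2/L^\alpha$ for a large enough constant $\alpha$ and all $w\geq L^\alpha$. This proves Proposition~\ref{prop:key}, and with it Theorems~\ref{th:sample} and~\ref{th:count}.\qed

\end{document}
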